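\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\title{\textsc{Torsion Cosets in Tori of Large Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.} The solutions in roots of unity of a system of polynomial equations of degree at most $d$ in $n$ variables are the torsion points of finitely many maximal torsion cosets. The optimal dependence of their number on $d$ is known, with a constant of size $\exp(O(n^3))$. We determine the dependence on $n$ up to logarithms in the exponent: the number is at most $\exp(O(n\log n\,(\log d+\log^2 n)))$, and it can be as large as $n!\,d^n$. For each fixed $d$ we obtain the optimal order $\exp(O(n\log n))$. The first bound also holds for the cosets needed to cover the points of small height.

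\textbf{Keywords.} Roots of unity $\cdot$ Torsion cosets $\cdot$ Small points $\cdot$ Zero estimates

\textbf{Mathematics Subject Classification.} 11G35 $\cdot$ 11G50 $\cdot$ 11D72
\end{quote}

\section{Introduction and the statements of main results}

Let $G=\Gm^n$, embedded in $\mathbb P^n$ by $x\mapsto(1:x_1:\cdots:x_n)$. Degrees of subvarieties and the absolute logarithmic Weil height $h$ refer to this embedding. A \emph{coset} is a translate of a subtorus, that is, of a connected algebraic subgroup. A \emph{torsion coset} is a coset containing a point whose coordinates are roots of unity. By a theorem of Laurent \cite{Lau}, a Zariski closed set $V\subseteq G$ contains only finitely many maximal torsion cosets.

\begin{defn}
Let $\tau(V)$ be the sum of the degrees of the maximal torsion cosets of $V$. For $n,d\ge1$, let $N(n,d)$ be the supremum of $\tau(V)$ over all $V\subseteq\Gm^n$ defined by complex polynomials of degree at most $d$.
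\end{defn}

\begin{example}\label{ex}
Put $\theta_j=\exp(\pi ij/(n+1))$, and let $V$ be the hypersurface
\[
x_1^d+\cdots+x_n^d=\theta_1+\cdots+\theta_n.
\]
It contains the $n!\,d^n$ points for which $(x_1^d,\dots,x_n^d)$ is a permutation of $(\theta_1,\dots,\theta_n)$. If one of them lay on a coset of positive dimension in $V$, a nonempty subsum of the $\theta_j$ would vanish. This is impossible, since their imaginary parts are positive. Hence $N(n,d)\ge n!\,d^n$.
\end{example}

Bombieri and Zannier \cite{BZ} proved that $N(n,d)$ is finite, and Schmidt \cite{Sch} bounded the number of cosets explicitly. The dependence on $d$ was found up to logarithms by Amoroso and Viada \cite{AV}, and exactly by Mart\'inez \cite{Mar}, whose theorem gives
\begin{equation}\label{martinez}
N(n,d)\le\exp(O(n^3))\,d^n.
\end{equation}
For fixed $d$, these results leave $\log N(n,d)$ between the orders $n\log n$ and $n^3$. Even for one linear equation, Evertse's bound \cite{Eve} for the number of isolated torsion points is $(n+1)^{3(n+1)^2}$.

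We show that Example \ref{ex} is close to the truth. Throughout, $c,c_0,c_1,\dots$ and all implied constants are positive and absolute, and
\[
L=\log d+\log^2(2n).
\]

\begin{thm}\label{main}
For all $n,d\ge1$,
\[
N(n,d)\le\exp\bigl(c\,nL\log(2n)\bigr).
\]
\end{thm}

Thus, for $n\ge2$ and uniformly in $d$, the quantity $\log N(n,d)$ equals $n\log(nd)$ up to a factor $O(\log^2n)$. When the equations involve few monomials, this factor can be removed.

\begin{thm}\label{sparse}
Suppose that $V\subseteq\Gm^n$ is defined by complex polynomials of degree at most $d$ which together involve at most $M\ge1$ monomials. Then
\[
\tau(V)\le\bigl(2nM\log(3d)\bigr)^{cn}\,d^n.
\]
In particular $n!\,d^n\le N(n,d)\le(2n)^{O(dn)}$, so that $\log N(n,d)$ has exact order $n\log n$ for every fixed $d$.
\end{thm}

Theorem \ref{main} is a consequence of the following quantitative form of the toric Bogomolov theorem.

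\begin{thm}\label{small}
Let $V\subseteq\Gm^n$ be defined over $\Qb$ by polynomials of degree at most $d$. There are irreducible varieties $Z_1,\dots,Z_t$ and cosets $B_1,\dots,B_t$ with $Z_i\subseteq B_i\subseteq V$ and
\[
t\le\sum_{i=1}^t\deg Z_i\le\exp\bigl(c\,nL\log(2n)\bigr),
\]
such that every $x\in V(\Qb)$ with $h(x)\le\exp(-cnL)$ lies in some $Z_i$.
\end{thm}

For fixed $d$, the theorem of Amoroso and Viada \cite{AV} covers the points of height at most $\exp(-O(n^3\log n))$ by $\exp(O(n^4\log n))$ cosets. Theorem \ref{small} replaces the two exponents by $n\log^2n$ and $n\log^3n$.

Our bounds are not optimal in $d$. Theorem \ref{main} improves \eqref{martinez} when $\log d=o(n^2/\log n)$, while \eqref{martinez} remains better for fixed $n$ and large $d$. We do not know whether $N(n,d)\le(2n)^{O(n)}d^n$ for all $n$ and $d$.

Section \ref{prelim} collects three tools. Theorems \ref{small} and \ref{main} are proved in Section \ref{secsmall}, and Theorem \ref{sparse} in Section \ref{secsparse}.

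\section{Preliminaries}\label{prelim}

For $Y\subseteq G$ we write $Y^k=\{y^k:y\in Y\}$. A polynomial \emph{vanishes on} a set if it is zero at every point of that set. We identify $\Lie G$ with $\mathbb C^n$ through the coordinatewise exponential map.

\subsection{Characters of a subtorus}

Let $H$ be a subtorus. A polynomial is \emph{$H$-homogeneous} if all its monomials restrict to the same character of $H$. Every polynomial is the sum of its $H$-homogeneous parts. Since distinct characters are linearly independent, a polynomial vanishes on $yH$ if and only if all these parts vanish at $y$.

Let $A_H(t)$ be the set of characters of $H$ obtained by restricting the monomials of degree at most $t$. Then $|A_H(t)|$ is the Hilbert function of the closure of $H$ in $\mathbb P^n$, and it satisfies the following standard growth estimate.

\begin{lem}\label{hilbert}
If $e\ge1$ and $t\ge3ne$ are integers, then $|A_H(t-e)|\ge\frac12|A_H(t)|$.
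\end{lem}

\begin{proof}
Fix a monomial order. Let $O_s\subseteq\mathbb Z_{\ge0}^{n+1}$ consist of the exponents of the monomials of degree $s$ outside the initial ideal of the closure of $H$. Then $|O_s|=|A_H(s)|$, and lowering a positive coordinate of an element of $O_{s+1}$ by one gives an element of $O_s$. Therefore
\[
(s+1)|O_{s+1}|=\sum_{\beta\in O_{s+1}}\sum_{i=0}^n\beta_i\le\sum_{\alpha\in O_s}\sum_{i=0}^n(\alpha_i+1)=(s+n+1)|O_s|.
\]
For $s\ge t-e\ge2ne$ this gives $|O_s|\ge(1-\frac1{2e})|O_{s+1}|$. Finally, $(1-\frac1{2e})^e\ge\frac12$.
\end{proof}

\subsection{A zero estimate}

Given an integer $D\ge1$, put
\[
\sigma(H)=\deg H\cdot D^{\dim H}
\]
for every subtorus $H$. The next lemma is the one-point case of Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Phi}. We recall its proof because the constants matter to us.

\begin{lem}\label{zero}
Let $H$ be a subtorus, $W\subseteq\Lie H$ a complex subspace, and $R\ge1$ an integer. Let $P$ be a polynomial of degree at most $D$ which does not vanish on $H$. Suppose that $u\mapsto P(\exp u)$ vanishes to order greater than $nR$ at $0\in W$. Then there is a subtorus $H'\subsetneq H$ such that
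\[
\binom{R+s}{s}\sigma(H')\le\sigma(H),\qquad\text{where }s=\dim W/(W\cap\Lie H').
\]
\end{lem}

\begin{proof}
The elements of $W$ act as invariant derivations, and these do not increase degrees. All derivatives below are taken along $W$. For $0\le j\le n$, let $X_j\subseteq H$ be the common zero set of the derivatives of $P$ of order at most $jR$. These sets decrease, contain $1$, and have dimension less than $\dim H\le n$. So $\dim X_j=\dim X_{j+1}$ for some $j<n$. Let $Y$ be a component of $X_{j+1}$ of this dimension.

Let $\mathcal L$ be the span of the polynomials $x\mapsto(\partial P)(xy)$, where $y\in Y$ and $\partial$ has order at most $jR$. Its zero set in $H$ is $E=\{x:xY\subseteq X_j\}$. For $x\in E$ the variety $xY$ is a component of $X_j$. Hence $E$ is a finite union of translates of the stabilizer of $Y$, and the identity component $H'$ of this stabilizer is a component of $E$. Put $b=\dim H-\dim H'$, which is positive because $\dim H'\le\dim Y$. As $H'Y\subseteq X_{j+1}$, all derivatives of order at most $R$ of the elements of $\mathcal L$ vanish on $H'$.

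For general $F_1,\dots,F_b\in\mathcal L$, the torus $H'$ is a component of $H\cap\{F_1=\cdots=F_b=0\}$. By B\'ezout's theorem \cite[Section 12.3]{Ful}, its multiplicity $\mu$ satisfies $\mu\deg H'\le D^b\deg H$, that is, $\mu\sigma(H')\le\sigma(H)$.

Choose a complement $U$ of $\Lie H'$ in $\Lie H$ which contains an $s$-dimensional subspace $W'$ of $W$. Since $H$ is smooth, $\mu$ is the colength of $(F_1,\dots,F_b)$ on the transversal germ $x\exp(U)$ at a general point $x\in H'$. Each $F_i$ vanishes to order greater than $R$ at $x$ along $x\exp(W')$. So $\mu\ge\binom{R+s}{s}$.
\end{proof}

\subsection{Wronskians of powers}

Reznick \cite[Theorem 1]{Rez} bounded the number of exponents $k$ for which the $k$-th powers of given polynomials are linearly dependent, by viewing their Wronskian as a polynomial in $k$. His argument works on any variety.

\begin{lem}\label{ticket}
Let $f_1,\dots,f_M$ be nonzero, pairwise non-proportional regular functions on an irreducible complex variety. Then $f_1^k,\dots,f_M^k$ are linearly dependent for at most $\binom M2$ positive integers $k$.
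\end{lem}

\begin{proof}
Restrict the functions to an analytic arc through a general point in a general direction. At that point the logarithmic derivatives $f_i'/f_i$ are distinct. The value of $(f_i^k)^{(j)}/f_i^k$ there is a polynomial in $k$ of degree at most $j$, in which $k^j$ has coefficient $(f_i'/f_i)^j$. By Vandermonde's formula, the determinant of these values for $0\le j<M$ is a nonzero polynomial in $k$ of degree $\binom M2$. It vanishes whenever the powers are dependent.
\end{proof}

\section{Proof of Theorems \ref{small} and \ref{main}}\label{secsmall}

We will cut $G$ by successive hypersurfaces passing through the small points of $V$. In \cite{AV} and \cite{Mar}, each cut is built from the equations of the current subvariety, so the degrees grow geometrically over $n$ steps. Here each cut is built afresh from an equation of $V$, and has the form $g(x^k)=0$ with $g$ of small degree. The exponent $k$ may be large, but we will show that this happens only a few times along any chain of cuts.

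In this section all varieties and polynomials are defined over $\Qb$, and $D\ge3n$ is an integer to be fixed in Section \ref{seccut}.

\subsection{Powers of a variety}

\begin{defn}
For an irreducible $Z\subseteq G$ and a subtorus $H$, let $m_Z(H)$ be the dimension of the image of $Z$ in $G/H$. For an integer $T\ge1$, put
\[
\Phi_T(Z)=\min_H\,T^{m_Z(H)}\sigma(H).
\]
Among the subtori attaining the minimum, fix one of least dimension and call it $H_T(Z)$.
\end{defn}

The minimum is taken over positive integers, and $H=G$ is allowed, so
\begin{equation}\label{range}
1\le\Phi_T(Z)\le D^n.
\end{equation}
Choosing an extremal subgroup before applying a zero estimate is a device of Philippon and Waldschmidt \cite{PW}.

Lemma \ref{ticket}, applied to all monomials of degree at most $D$, would allow exponentially many exceptional exponents. The next proposition does better, because a single relation forces a zero of very high order in the Wronskian.

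\begin{prop}\label{powers}
Let $Z\subseteq G$ be irreducible and $H=H_T(Z)$. For all positive integers $k$, with at most $2n^2T$ exceptions, every polynomial of degree at most $D/(3n)$ which vanishes on $Z^k$ also vanishes on $Z^kH$.
\end{prop}

\begin{proof}
Take a point $z\in Z(\mathbb C)$ which is generic over $\Qb$. Then $Z$ is smooth at $z$, and for every subtorus $H'$ the map $Z\to G/H'$ has constant rank $m_Z(H')$ near $z$. Translate the tangent space of $Z$ at $z$ to $\Lie G$, and let $W$ be its intersection with $\Lie H$. Near $z$, the fibre $Z\cap zH$ has a parametrization
\[
u\mapsto z\exp(u+\psi(u)),\qquad u\in W\text{ small},
\]
where $\psi$ is holomorphic with values in $\Lie H$ and vanishes to order at least $2$ at $0$.

Let $H'\subsetneq H$ be a subtorus, and put $s=\dim W/(W\cap\Lie H')$. Then $s=m_Z(H')-m_Z(H)$. Since $s\le n$, the choice of $H$ gives
\[
\binom{nT+s}{s}\sigma(H')\ge T^s\sigma(H')>\sigma(H).
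\]
Put $A=A_H(D)$ and $r=n^2T$. By Lemma \ref{zero} with $R=nT$, no nonzero linear combination of the characters in $A$ vanishes at $1$ to order greater than $r$ along $W$.

For $\chi\in A$, let $\ell_\chi$ be the linear form on $\Lie H$ with $\chi(\exp v)=\exp\ell_\chi(v)$. Fix coordinates on $W$, and let $\kappa$ be a variable. Consider the matrix $\mathcal M(\kappa)$ with rows indexed by the multi-indices $\alpha$ with $|\alpha|\le r$, with columns indexed by $A$, and whose $(\alpha,\chi)$-entry is the coefficient of $u^\alpha$ in
\[
\exp\bigl(\kappa\,\ell_\chi(u+\psi(u))\bigr).
\]
This entry is a polynomial in $\kappa$ of degree at most $|\alpha|$. Its coefficient of $\kappa^{|\alpha|}$ is the coefficient of $u^\alpha$ in $\exp\ell_\chi(u)$. By the previous paragraph, the matrix of these leading coefficients has rank $|A|$. Hence some $|A|\times|A|$ minor $\Delta(\kappa)$ of $\mathcal M(\kappa)$ is a nonzero polynomial, of degree at most $r|A|$.

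Let $e=\lfloor D/(3n)\rfloor$. Suppose that $g$ has degree at most $e$ and vanishes on $Z^k$ but not on $Z^kH$. Some $H$-homogeneous part of $g$ does not vanish on $Z^k$, and this part is nonzero at $z^k$ because $z$ is generic. So $F(x)=g(z^kx)$ is a nonzero function on $H$. The functions $F\chi$, for $\chi\in A_H(D-e)$, are therefore linearly independent. They lie in the span of $A$, and they vanish at $\exp(k(u+\psi(u)))$ for all small $u$. By Lemma \ref{hilbert}, the kernel of $\mathcal M(k)$ has dimension at least $|A|/2$. So $\Delta$ has a zero of order at least $|A|/2$ at $k$, and there are at most $2r$ such $k$.
\end{proof}

\subsection{Powers of small points}

We next show that if small points lie on a hypersurface, their $p$-th powers lie on a hypersurface of not much larger degree. The tool is the Frobenius congruence, used by Dobrowolski \cite{Dob} and applied to subvarieties of tori in \cite{BZ,Sch}. As in the $p$-adic extrapolation of Amoroso and David \cite{AD}, multiplicities allow us to work with small primes. Put
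\[
q=\lceil10n\log D\rceil,\qquad\lambda=3nq.
\]

\begin{prop}\label{frobenius}
Let $p$ be a prime, $C$ a coset, $H$ a subtorus, and $e\ge1$ an integer with $\lambda e\le D$. Let $Y\subseteq C(\Qb)$ be a nonempty set of points of height at most $1/((n+1)pD)$. Suppose that an $H$-homogeneous polynomial $f$ of degree at most $e$ vanishes on $Y$ but not on $C$. Then some $H$-homogeneous polynomial $g$ of degree at most $\lambda e$ vanishes on $Y^p$ but not on $C^p$.
\end{prop}

\begin{proof}
First let $H=\{1\}$, so that homogeneity imposes no condition. Fix $y_0\in Y$, write $C=y_0H_0$, and put $U=y_0^{-1}Y\subseteq H_0$. Since $h(y_0^{-1})\le nh(y_0)$, the points of $U$ have height at most $1/(pD)$. On $H_0$ we have
\[
f(y_0x)=\sum_{\chi\in A_{H_0}(e)}b_\chi\,\chi(x),
\]
where the $b_\chi$ are not all zero. Put $A=A_{H_0}(\lambda e)$ and $a=|A|\le(D+1)^n$. It suffices to find a nonzero combination of the characters in $A$ which vanishes on $U^p$, since translating it by $y_0^p$ gives $g$. If there is none, we can choose $u_1,\dots,u_a\in U$ with
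\[
\Delta=\det\bigl(\chi(u_i^p)\bigr)_{1\le i\le a,\ \chi\in A}\ne0.
\]

We work in a number field containing the $b_\chi$ and the coordinates of the $u_i$. Its absolute values $|\cdot|_v$ are taken to extend the usual ones on $\mathbb Q$. Let $\|u\|_v$ be the maximum of $1$ and the absolute values of the coordinates of $u$, and put $\Pi_v=\prod_i\|u_i\|_v^{pD}$. Expanding the determinant gives $|\Delta|_v\le\Pi_v$ at the finite places, and $|\Delta|_v\le a^a\Pi_v$ at the infinite places.

Now let $v\mid p$. Scale the coefficients so that $\max_\chi|b_\chi|_v=1$, and put $f^*=\sum_\chi b_\chi^p\chi$. We have
\[
\sum_\chi b_\chi\chi(u_i)=0\qquad\text{and}\qquad f^*(u_i^p)=\sum_\chi\bigl(b_\chi\chi(u_i)\bigr)^p.
\]
Raising the first identity to the power $p$ shows that $|f^*(u_i^p)|_v\le p^{-1}\|u_i\|_v^{pe}$.

Consider the elements $(f^*)^q\chi$ with $\chi\in A_{H_0}(\lambda e-qe)$. There are at least $a/2$ of them, by Lemma \ref{hilbert}. They lie in the free module with basis $A$ over the valuation ring of $v$. Their reductions are linearly independent, because $f^*$ has nonzero reduction and the group algebra of the character group of $H_0$ over a field is an integral domain. So they can be completed by elements of $A$ to a basis of this module, and the change of basis preserves $|\Delta|_v$. The value of each $(f^*)^q\chi$ at $u_i^p$ has absolute value at most $p^{-q}\|u_i\|_v^{pD}$. Hence
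\[
|\Delta|_v\le p^{-qa/2}\,\Pi_v\qquad(v\mid p).
\]
The product formula now gives
\[
\frac q2\log p\le\log a+\frac{pD}{a}\sum_{i=1}^ah(u_i)\le n\log(D+1)+1<3n\log D.
\]
This contradicts $q\ge10n\log D$.

For general $H$, apply the case just proved to the coset $CH$ and the set $YH_{\rm tors}$, where $H_{\rm tors}$ is the torsion subgroup of $H$. The polynomial $f$ vanishes on this set, and the heights are unchanged. We obtain a polynomial which vanishes on $Y^pH_{\rm tors}$, hence on $Y^pH$, but not on $C^pH$. All its $H$-homogeneous parts vanish on $Y^p$, and one of them does not vanish on $C^p$.
\end{proof}

\subsection{The choice of a cut}\label{seccut}

Put $J=\lfloor\log_2n\rfloor+1$, so that $n<2^J\le2n$. We now fix $D=\lceil\exp(c_0L)\rceil$, with $c_0$ so large that
\begin{equation}\label{D1}
3nd\,\lambda^{J+1}\le D
\end{equation}
and
\begin{equation}\label{D2}
\text{for every $T\ge D$ there are more than $2n^2T$ primes up to $T^2$.}
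\end{equation}
To see that this is possible, note that $\log(2n)\le\sqrt L$, and hence
\[
\log(3nd\,\lambda^{J+1})=O\bigl(L+\sqrt L\,\log\log D\bigr)=O\bigl(c_0^{-1/2}\log D\bigr).
\]
This gives \eqref{D1}. Condition \eqref{D2} follows from Chebyshev's estimate, since $D\ge(2n)^{c_0\log2}$.

Let $V$ be as in Theorem \ref{small}. Put
\[
T_j=D^{2^j}\quad(0\le j\le J),\qquad X=\{x\in V(\Qb):h(x)\le D^{-10n}\}.
\]

\begin{prop}\label{cut}
Let $Z\subseteq G$ be an irreducible variety which meets $X$ and is not contained in any coset lying in $V$. Then there are an index $0\le j\le J$ and a polynomial $P$ such that
\begin{itemize}
\item $P$ vanishes on $Z\cap X$ but not on $Z$,
\item $\deg P\le T_j^5$,
\item if $j\ge1$, then $P$ is $H_{T_{j-1}}(Z)$-homogeneous.
\end{itemize}
\end{prop}

We call such a polynomial a cut of \emph{type $j$}.

\begin{proof}
Let $Y=Z\cap X$, and let $C$ be the smallest coset containing $Z$. Put $H_0=\{1\}$ and $H_{j+1}=H_{T_j}(Z)$ for $0\le j\le J$. We proceed in stages. At stage $j$ we have a positive integer $k_j\le\prod_{i<j}T_i^2$ and an $H_j$-homogeneous polynomial $f_j$ of degree at most $d\lambda^j$ which vanishes on $Y^{k_j}$ but not on $C^{k_j}$. Since $C\not\subseteq V$, we can start with $k_0=1$ and with one of the equations of $V$ as $f_0$.

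Suppose that stage $j\le J$ has been reached. By \eqref{D2}, there is a prime $p\le T_j^2$ such that $k=k_jp$ is not among the exceptions of Proposition \ref{powers} for $Z$ and $T_j$. We have
\[
k\le\prod_{i\le j}T_i^2\le T_j^4\le D^{8n}.
\]
So the points of $Y^{k_j}$ have height at most $k_jD^{-10n}\le D^{-2n}/p\le1/((n+1)pD)$. By Proposition \ref{frobenius} and \eqref{D1}, there is an $H_j$-homogeneous polynomial $g$ with
\[
\deg g\le d\lambda^{j+1}\le D/(3n)
\]
which vanishes on $Y^k$ but not on $C^k$.

If $g$ does not vanish on $Z^k$, we stop and take $P(x)=g(x^k)$. This polynomial is $H_j$-homogeneous, and its degree is at most $kD\le T_j^5$.

Otherwise, Proposition \ref{powers} shows that $g$ vanishes on $Z^kH_{j+1}$. Then all $H_{j+1}$-homogeneous parts of $g$ vanish on $Z^k\supseteq Y^k$, and one of them does not vanish on $C^k$. We call this part $f_{j+1}$, put $k_{j+1}=k$, and pass to stage $j+1$.

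The second alternative cannot occur for $j=J$. Indeed $T_J>D^n$, so \eqref{range} forces $m_Z(H_{J+1})=0$. Thus $Z$, and with it $C$, lies in a single coset of $H_{J+1}$. It follows that $C^k\subseteq Z^kH_{J+1}$, and $g$ would vanish on $C^k$.
\end{proof}

\subsection{Counting the cuts}

\begin{proof}[Proof of Theorem \ref{small}]
We may assume that $X$ is nonempty. We build a rooted tree of irreducible varieties meeting $X$, with root $G$. A vertex is a leaf if it is contained in a coset lying in $V$. At any other vertex $Z$ we choose a cut $P_Z$, together with its type, by Proposition \ref{cut}. The children of $Z$ are the components of $Z\cap\{P_Z=0\}$ which meet $X$. The dimension drops at each step, so the tree has depth at most $n$. Its leaves $Z_1,\dots,Z_t$ cover $X$.

Consider a path from the root to a leaf, and fix $1\le j\le J$. If $Z'\subseteq Z$, then $m_{Z'}(H)\le m_Z(H)$ for every $H$. So $\Phi_{T_{j-1}}$ does not increase along the path.

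Suppose that $Z'$ is a child of $Z$ and that $P_Z$ has type $j$, and put $H=H_{T_{j-1}}(Z)$. The zero set of $P_Z$ is stable under $H$, so it is the preimage of a closed subset of $G/H$. This subset contains the image of $Z'$ but not that of $Z$. Hence $m_{Z'}(H)\le m_Z(H)-1$, and
\[
\Phi_{T_{j-1}}(Z')\le\Phi_{T_{j-1}}(Z)/T_{j-1}.
\]
By \eqref{range}, the path has at most $n/2^{j-1}$ cuts of type $j$. The product of their degrees is at most $T_j^{5n/2^{j-1}}=D^{10n}$. There are also at most $n$ cuts of type $0$, each of degree at most $D^5$. So the product of the degrees of all cuts on the path is at most $D^{5n(2J+1)}$.

Give each vertex a weight equal to its degree divided by the product of the degrees of the cuts above it. By B\'ezout's inequality, the weights of the children of a vertex add up to at most its own weight. The root has weight $1$, so the leaves have total weight at most $1$. Therefore
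\[
\sum_{i=1}^t\deg Z_i\le D^{5n(2J+1)}.
\]
Since $\log D=O(L)$ and $J=O(\log(2n))$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be defined by complex polynomials of degree at most $d$. Expanding their coefficients in a basis of $\mathbb C$ over $\Qb$ gives polynomials over $\Qb$, of degree at most $d$, with the same common algebraic zeros. Torsion points are dense in every torsion coset, so this does not change the torsion cosets of $V$. We may therefore apply Theorem \ref{small}.

Let $B$ be a maximal torsion coset of $V$. Its torsion points have height $0$ and are dense in it, so $B\subseteq Z_i\subseteq B_i\subseteq V$ for some $i$. The coset $B_i$ contains a torsion point, and the maximality of $B$ gives $B=Z_i$. Hence $\tau(V)\le\sum_i\deg Z_i$.
\end{proof}

\section{Proof of Theorem \ref{sparse}}\label{secsparse}

Proposition \ref{frobenius} introduces new monomials, which we can no longer afford. For torsion points it can be replaced by Galois conjugation, as in the work of Beukers and Smyth \cite{BS} on curves. The difficulty is that the order of a torsion point may be divisible by all small primes. Following Schlickewei \cite{Schl} and Evertse \cite{Eve}, we eliminate the coefficients of the equations by determinants. We then split the resulting vanishing sums of roots of unity into minimal ones, as in \cite{Man}.

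\begin{lem}\label{good}
Let $z\in\Gm^m$ be a torsion point, and let $e\ge1$ and $K\ge2$ be integers. For all but at most $(2m\log(3e))^{c_1}\log K$ primes $p\le K$, we have
\[
F(z)=0\iff F(z^p)=0
\]
for every $F\in\mathbb Q[x_1,\dots,x_m]$ of degree at most $e$.
\end{lem}

\begin{proof}
Suppose first that such an $F$ vanishes at a torsion point $w$, and that no proper nonempty subsum of its terms vanishes there. Let $wH$ be a maximal torsion coset of $\{F=0\}$ through $w$. Every $H$-homogeneous part of $F$ vanishes at $w$, so $F$ is $H$-homogeneous. If $a$ is a difference of two exponents of $F$, then $x^a$ takes the constant value $w^a$ on $wH$. The Galois conjugates of $wH$ are again maximal torsion cosets of $\{F=0\}$, so $w^a$ has at most $N(m,e)$ conjugates. Since Euler's function satisfies $\varphi(l)\ge\sqrt{l/2}$, we get
\begin{equation}\label{order}
\ord(w^a)\le Q:=2N(m,e)^2.
\end{equation}

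Let $S$ be the set of $a\in\mathbb Z^m$ with $\sum_i|a_i|\le2e$ and $\ord(z^a)\le KQ$. Let $\Lambda$ be the lattice generated by $S$. By Hadamard's inequality, a maximal independent subset of $S$ generates a sublattice of index at most $(2e)^m$ in $\Lambda$. Adjoining an element of $S$ outside this sublattice at least halves the index. So $\Lambda$ is generated by at most $m\log_2(4e)$ elements of $S$. The least common multiple $\nu$ of the orders of the $z^a$, for $a\in S$, therefore satisfies
\[
\log\nu\le m\log_2(4e)\,\log(KQ).
\]
By Theorem \ref{main}, $\nu$ has at most $(2m\log(3e))^{c_1}\log K$ prime divisors.

Let $p\le K$ be a prime not dividing $\nu$, and suppose that $F$ vanishes at one of the points $z$, $z^p$. Split $F$ into subsums which vanish at that point and are minimal with this property. By \eqref{order}, the differences of exponents within each subsum belong to $S$. After dividing a subsum by one of its monomials, its values at $z$ and $z^p$ are conjugate under the automorphism $\zeta_\nu\mapsto\zeta_\nu^p$ of $\mathbb Q(\zeta_\nu)$. So every subsum vanishes at both points.
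\end{proof}

Now let $V$ be as in Theorem \ref{sparse}. We may assume that it contains a torsion point and that exactly $M$ monomials occur in its equations. Let $v(x)\in\mathbb C^M$ be the vector of these monomials. Choose torsion points $y_1,\dots,y_\rho\in V$, with $\rho\le M$, such that the span of the $v(y_i)$ contains $v(x)$ for every torsion point $x\in V$. For $k\ge1$, put
\[
V_k=\{x\in G:v(x)\text{ lies in the span of }v(y_1^k),\dots,v(y_\rho^k)\}.
\]
Each $V_k$ is defined by linear combinations of the same $M$ monomials. Moreover $V_1\subseteq V$, and $V_1$ contains every torsion coset of $V$.

\begin{lem}\label{separate}
There is an integer $K\le(2nM\log(3d))^{c_2}$ with the following property. If $B$ is a maximal torsion coset of $V$ and $Z\supsetneq B$ is an irreducible subvariety of $G$, then there is a prime $p\le K$ with $B^p\subseteq V_p$ and $Z^p\not\subseteq V_p$.
\end{lem}

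\begin{proof}
Take a torsion point $x\in B$. We apply Lemma \ref{good} to $z=(y_1,\dots,y_\rho,x)$, with $m=n(\rho+1)\le2nM$ and $e=dM$, and call a prime \emph{good} if it satisfies the conclusion. By Chebyshev's estimate we can choose $K$ of the stated size, depending only on $n$, $M$ and $d$, so that there are more than $\binom M2$ good primes $p\le K$.

Let $H$ be any subtorus. For a character $\chi$ of $H$, let $v_\chi$ be obtained from $v$ by replacing with $0$ the monomials which do not restrict to $\chi$. The span of $v(x^kH)$ is the span of the vectors $v_\chi(x^k)$. So $x^kH\subseteq V_k$ if and only if adjoining these vectors to the $v(y_i^k)$ does not increase the rank. The minors of the two matrices involved are values at $z^k$ of polynomials over $\mathbb Q$ of degree at most $dM$, and these polynomials do not depend on $k$. Hence, for every good prime $p$ and every subtorus $H$,
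\begin{equation}\label{transfer}
xH\subseteq V\iff xH\subseteq V_1\iff x^pH\subseteq V_p.
\end{equation}
In particular $B^p\subseteq V_p$.

Now let $xH$ be the smallest coset containing $Z$. By the maximality of $B$, it is not contained in $V$. Among our $M$ monomials, choose one representative for each character of $H$ that occurs. The representatives are pairwise non-proportional on $Z$, since $xH$ is the smallest coset containing $Z$. By Lemma \ref{ticket}, there is a good prime $p\le K$ such that they are linearly independent on $Z^p$.

On $x^pH$, every equation of $V_p$ is a linear combination of the representatives. So an equation of $V_p$ which vanishes on $Z^p$ also vanishes on $x^pH$. By \eqref{transfer} we have $x^pH\not\subseteq V_p$, and therefore $Z^p\not\subseteq V_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
We define finite families $\mathcal Z_i$ of irreducible varieties of codimension $i$, starting from $\mathcal Z_0=\{G\}$. For each $Z\in\mathcal Z_i$ and each prime $p\le K$ with $Z^p\not\subseteq V_p$, choose an equation $f$ of $V_p$ which does not vanish on $Z^p$. Put all components of $Z\cap\{f(x^p)=0\}$ into $\mathcal Z_{i+1}$. There are at most $K$ primes, and $f(x^p)$ has degree at most $Kd$. By B\'ezout's inequality, the degrees of the members of $\mathcal Z_i$ add up to at most $(K^2d)^i$.

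Let $B$ be a maximal torsion coset of $V$. If $B\subsetneq Z\in\mathcal Z_i$, then Lemma \ref{separate} shows that $B$ is contained in a member of $\mathcal Z_{i+1}$. By induction, $B$ is itself a member of $\mathcal Z_{n-\dim B}$. Hence
\[
\tau(V)\le(n+1)K^{2n}d^n,
\]
which is the first assertion. The second follows from Example \ref{ex} and the fact that there are at most $(n+1)^d$ monomials of degree at most $d$.
\end{proof}

\end{document}
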